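# A short proof of the vanishing of principal value integrals on rational surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veys showed that the motivic principal value integral of a multi-valued form on a rational surface is zero if the divisor of the form lies in a connected normal crossings curve whose complement has non-positive Euler characteristic. We reprove this without a structure theorem for such curves and without generalizing the integral to forms with logarithmic poles. Twisting the form by powers of rational functions reduces everything to one identity on $\mathbb P^1$.

## Introduction

**0.1.** Principal value integrals over local fields originate in the work of Langlands on orbital integrals [La]. Denef and Jacobs [DJ] conjectured that in the $p$-adic case such an integral is zero when the local system defined by the form has no cohomology. We consider the motivic version of these integrals, due to Veys [Ve2], in dimension two.

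Let $X$ be a non-singular complex projective surface and $\omega$ a non-zero rational section of $K_X^{\otimes d}$. One regards $\omega^{1/d}$ as a multi-valued form with divisor $\frac1d\operatorname{div}\omega$. Suppose that $|\operatorname{div}\omega|$ is contained in a normal crossings curve $B=\bigcup_{i\in S}C_i$; as usual here, this includes that the $C_i$ are non-singular. Write
$$\operatorname{div}\omega^{1/d}=\sum_{i\in S}(\alpha_i-1)C_i,\qquad C_I^\circ=\bigcap_{i\in I}C_i\setminus\bigcup_{i\notin I}C_i\quad(I\subset S).$$
A curve $C_i$ with $\alpha_i=0$ is a *logarithmic pole*. If there is none, one defines
$$PV\int_X\omega^{1/d}=L^{-2}\sum_{I\subset S}[C_I^\circ]\prod_{i\in I}\frac{L-1}{L^{\alpha_i}-1}.$$
The brackets are classes in the Grothendieck ring and $L=[\mathbb A^1]$, see (1.1). Components with $\alpha_i=1$ contribute a factor $1$, so the choice of $B$ is irrelevant.

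**0.2.** Our goal is the main result of [Ve3].

**Theorem** (Veys [Ve3, 0.4]). *Let $\omega^{1/d}$ be a multi-valued form with no logarithmic poles on a non-singular projective rational surface $X$. Assume that $|\operatorname{div}\omega|$ is contained in a connected normal crossings curve $B$ with $\chi(X\setminus B)\le0$. Then $PV\int_X\omega^{1/d}=0$.*

This is part (2) of the statement there; part (1) is the case $B=|\operatorname{div}\omega|$.

**0.3.** The proof in [Ve3] starts from a theorem of Gurjar and Parameswaran [GP] and from the structure theorem of [Ve1], with its refinements. These connect an enlargement of $B$, by blowing-ups and blowing-downs, to one of three configurations on a ruled surface. Logarithmic poles can appear on the way, so the integral is extended to certain forms having them. The extended invariant changes under one type of blowing-up, and a delicate case analysis shows that this type never occurs.

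We know of no other proof. Related vanishing results were obtained by Budur, Shi and Zuo for hyperplane arrangements [BSZ], and by Bath and Veys for certain plane curves with a torus symmetry [BV].

**0.4.** We use neither [GP] nor [Ve1], and we never integrate a form with a logarithmic pole. Two observations make this possible.

(i) To prove vanishing for $\omega^{1/d}$, it is enough to prove it for $u^s\omega^{1/d}$ with $s\gg0$, where $u$ is a rational function preserving normal crossings (Lemma 1.3). This removes unwanted logarithmic poles. It settles the case where $X$ has a ruling whose general fibre meets $B$ once or twice (Proposition 2.3).

(ii) If $X\setminus B$ is a diagonal cyclic quotient of a product $F\times\mathbb C^*$ and has non-abelian fundamental group, then the $\mathbb C^*$-orbits define such a ruling on $X$ *itself* (Proposition 2.5). No birational modification has to be followed.

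A count of components gives a non-constant unit on $X\setminus B$, and its fibres lead to (i) or (ii).

**0.5.** Several ingredients are known. Varying the exponents is how principal values are defined in the first place, see [Ve2, §2], and Lemma 1.2 is the usual blowing-up formula [Ve2, 3.2]. The study of these open surfaces through pencils goes back to [GP] and, for plane curves, to de Jong and Steenbrink [JS]. Lemma 2.2 is a version, for surfaces that need not be affine, of the inequality of Suzuki and Zaidenberg [Su, Za1]. Lemma 2.4 and its proof are due to Lin and Zaidenberg [LZ], see [Za2, Lemma 8].

We include proofs of all these lemmas. Besides standard facts on curves and surfaces, the only input is the classical theorem of Bers that Teichmüller space is a bounded domain.

**0.6.** All varieties are complex, and a *surface* is non-singular and projective. In §1 we give two formal properties of the integral. Fibrations are treated in §2, and the theorem is proved in §3.

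## 1. Twisting principal value integrals on surfaces

**1.1.** We compute in the ring $\Lambda$ obtained from $K_0(\mathrm{Var})[L^{-1/d}]$ by inverting all $L^{i/d}-1$, $i\in\mathbb Z\setminus\{0\}$. The ring $\mathcal R_d$ in which [Ve3] states the theorem is by definition a subring of $\Lambda$.

For non-zero $a\in\frac1d\mathbb Z$ put $\varphi(a)=(L-1)/(L^a-1)$. Then
$$L-1+\varphi(a)+\varphi(b)=\frac{(L-1)(L^{a+b}-1)}{(L^a-1)(L^b-1)}.\tag{$*$}$$

We keep the notation $\omega^{1/d}$ on all birational models, and put $\alpha_C=1+\frac1d\operatorname{ord}_C\omega$ for any irreducible curve $C$ on such a model. For a non-zero rational function $u$ and $s\in\mathbb Z$, the *twist* $u^s\omega^{1/d}$ is $(u^{sd}\omega)^{1/d}$. Twisting replaces $\alpha_C$ by $\alpha_C+s\operatorname{ord}_Cu$.

**1.2. Lemma.** *Let $Y\to X$ be a birational morphism of surfaces. If $|\operatorname{div}\omega|$ has normal crossings on $X$ and $\omega^{1/d}$ has no logarithmic poles on $Y$, then $PV\int_Y\omega^{1/d}=PV\int_X\omega^{1/d}$.*

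*Proof.* It suffices to treat the blowing-up of one point $P$. Let $a,b$ be the $\alpha$-coefficients of the two branches of $|\operatorname{div}\omega|$ at $P$, where a missing branch is given the coefficient $1$. The exceptional curve has coefficient $a+b$. Its contribution to the defining sum is $\varphi(a+b)\big(L-1+\varphi(a)+\varphi(b)\big)$. By $(*)$ this equals $\varphi(a)\varphi(b)$, the contribution of $P$. ∎

**1.3. Lemma.** *Suppose that $|\operatorname{div}\omega|\cup|\operatorname{div}u|$ has normal crossings on $X$ and that $\omega^{1/d}$ has no logarithmic poles on $X$. If $PV\int_Xu^s\omega^{1/d}=0$ for all integers $s\gg0$, then $PV\int_X\omega^{1/d}=0$.*

*Proof.* Let $C_i$, $i\in S$, be the components of this union and $n_i=\operatorname{ord}_{C_i}u$. Consider the Laurent polynomial
$$Q(T)=L^{-2}\sum_{I\subset S}[C_I^\circ](L-1)^{|I|}\prod_{i\notin I}(L^{\alpha_i}T^{n_i}-1)\in\Lambda[T,T^{-1}].$$
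For $s=0$ and for $s\gg0$ all $\alpha_i+sn_i$ are non-zero, and $Q(L^s)$ equals $PV\int_Xu^s\omega^{1/d}$ times the unit $\prod_i(L^{\alpha_i+sn_i}-1)$. So $Q(L^s)=0$ for $s\gg0$.

The differences $L^s-L^{s'}$, $s\ne s'$, are units of $\Lambda$, and hence so are the Vandermonde determinants in these points. Therefore $Q=0$, even if $\Lambda$ has zero divisors. In particular $Q(1)=0$. ∎

## 2. Fibrations

**2.1.** A *fibration* is a morphism from a surface onto $\mathbb P^1$ with connected fibres. An irreducible curve is *vertical* if it lies in a fibre, and *horizontal* otherwise. A *ruling* is a fibration with general fibre $\mathbb P^1$. We use the following standard facts, see [BHPV, III.8, III.11, V.4].

- If the general fibre has genus $g$, then every fibre $\Phi$ has $h^1(\mathcal O_\Phi)=g$ and $K\cdot\Phi=2g-2$.
- A component $C$ of a reducible fibre has $C^2<0$. Hence $K\cdot C\ge0$ unless $C$ is a $(-1)$-curve.
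- A ruling arises from a $\mathbb P^1$-bundle by blowing-ups. So the supports of its fibres have normal crossings.

We call $(X,B,\omega^{1/d})$ *admissible* if it satisfies the hypotheses of Theorem 0.2.

**2.2. Lemma.** *Let $Y\to\mathbb P^1$ be a fibration of genus $g$, and $D\subset Y$ a connected reduced curve with $\chi(Y\setminus D)\le0$. Suppose that the horizontal part $H$ of $D$ has degree $n\ge1$ over $\mathbb P^1$, and put $e=2-2g-n$. Assume either that $e=0$, or that $e<0$ and $D$ contains two fibres. Let $\Phi$ be a fibre not contained in $D$.*

*(1) Exactly one component of $\Phi$ is not in $D$. Moreover $H$ meets $\Phi$ in $n$ distinct points, hence transversally and in non-singular points of the scheme $\Phi$.*

*(2) Let $e<0$. Then $D$ contains only two fibres. If $D$ contains no $(-1)$-curve of $\Phi$, then $\Phi$ is reduced and non-singular.*

*Proof.* Put $W=\Phi\cap D$. Since $D$ is connected, each connected component of $W$ meets $H$. So
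$$b_0(W)\le\operatorname{card}(H\cap\Phi)\le H\cdot\Phi=n.$$
Let $\gamma$ be the sum of the geometric genera of the components of $\Phi$. Comparing $\Phi_{\rm red}$ with its normalization gives $b_1(\Phi)=2\gamma+\ell$, where the number $\ell\ge0$ of loops satisfies
$$\gamma+\ell\le h^1(\mathcal O_{\Phi_{\rm red}})\le h^1(\mathcal O_\Phi)=g.$$
Thus $b_1(\Phi)\le2g$, and equality forces $\gamma=g$.

Let $k\ge1$ be the number of components of $\Phi$ not in $D$, so that $k=b_2(\Phi)-b_2(W)$. Then
$$\chi(\Phi\setminus D)-e=(k-1)+\big(2g-b_1(\Phi)\big)+b_1(W)+\big(n-b_0(W)\big),\tag{$**$}$$
and the four terms on the right are non-negative. On the other hand, summing over all fibres $\Phi'$,
$$0\ge\chi(Y\setminus D)=2e+\sum_{\Phi'}\big(\chi(\Phi'\setminus D)-e\big).$$
A fibre contained in $D$ contributes $-e\ge0$ to this sum, and when $e<0$ two such fibres already cancel the term $2e$. So in that case there is no third one, and in both cases all four terms in $(**)$ vanish. This proves (1) and the first claim of (2).

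Let $A$ be the component of $\Phi$ not in $D$, and $\mu$ its multiplicity. As $b_1(W)=0$, the other components are rational. So $A$ has geometric genus $\gamma=g$.

Assume now that $e<0$ and that $W$ contains no $(-1)$-curve. Suppose that $\Phi$ is reducible. Then (2.1) and adjunction give
$$2g-2=K\cdot\Phi\ge\mu\,K\cdot A\ge\mu(2g-2-A^2)\ge\mu(2g-1).$$
This forces $g=0$ and $\mu\ge2$, and $A$ is a $(-1)$-curve. In particular $n\ge3$, and by (1) $H$ does not meet $A$. So none of the $n$ connected components of $W$ is a point, and each meets $A$ because $\Phi$ is connected. Contracting $A$ produces a fibre of a ruling with three components through one point, contradicting (2.1).

Hence $\Phi=\mu A$, and $\mu=1$ by (1). The geometric and arithmetic genus of $A$ both equal $g$, so $A$ is non-singular. ∎

**2.3. Proposition.** *Let $(X,B,\omega^{1/d})$ be admissible. If $X$ has a ruling $\pi$ whose general fibre $G$ satisfies $B\cdot G\in\{1,2\}$, then $PV\int_X\omega^{1/d}=0$.*

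*Proof.* Adjunction on $G$ reads
$$\sum_i(\alpha_i-1)\,C_i\cdot G=-2.\tag{$***$}$$
A component with $C_i\cdot G=2$ would be a logarithmic pole. So the horizontal part of $B$ is one section with coefficient $-1$, or two sections with coefficients $\alpha$ and $-\alpha$, where $\alpha\ne0$. In the first case we put $\alpha=1$.

By Lemma 2.2(1), two such sections can meet only in a fibre contained in $B$. A section crosses each fibre transversally in a non-singular point. Hence the union of $B$ with finitely many fibres always has normal crossings.

Choose a coordinate $x$ on the generic fibre such that the section with coefficient $-\alpha$ is $x=\infty$ and the other one, if present, is $x=0$. The map $(\pi,x):X\dashrightarrow\mathbb P^1\times\mathbb P^1$ is an isomorphism over the complement of a finite set $\Sigma\subset\mathbb P^1$. We enlarge $\Sigma$ so that all vertical components of $B$ lie over it. Take a resolution
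$$X\longleftarrow Z\longrightarrow\mathbb P^1\times\mathbb P^1$$
of this map whose exceptional curves lie over $\Sigma$. Let $u$ be the pull-back of a non-zero rational function on $\mathbb P^1$ vanishing on $\Sigma$.

For $s\gg0$ the form $u^s\omega^{1/d}$ has no logarithmic poles on $Z$. Indeed, horizontal curves keep their coefficient, and a vertical curve $C$ has $\operatorname{ord}_Cu\ne0$ or $\alpha_C=1$. Applying Lemma 1.2 twice,
$$PV\int_Xu^s\omega^{1/d}=PV\int_{\mathbb P^1\times\mathbb P^1}u^s\omega^{1/d}.$$
On $\mathbb P^1\times\mathbb P^1$ the divisor of this form is supported on $x=0$, $x=\infty$ and fibres. So the right hand side is a product of two sums, one for each factor $\mathbb P^1$. The sum for the $x$-line is $L-1+\varphi(\alpha)+\varphi(-\alpha)$, which is zero by $(*)$. We conclude by Lemma 1.3. ∎

**2.4.** Let $F$ be a non-singular connected affine curve with an action of the group $\boldsymbol\mu_m$ of $m$th roots of unity. We write $(F\times\mathbb C^*)/\boldsymbol\mu_m$ for the quotient by the free action $\zeta(y,\tau)=(\zeta y,\zeta\tau)$.

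We recall the following from Teichmüller theory [Na]. For $2-2g-n<0$, the Teichmüller space $\mathcal T_{g,n}$ is a bounded domain in $\mathbb C^{3g-3+n}$ (Bers). A holomorphic family of $n$-pointed compact curves of genus $g$ over a simply connected base is induced by a holomorphic map to $\mathcal T_{g,n}$.

**Lemma** (Lin–Zaidenberg). *Let $V\to\mathbb C^*$ be a smooth projective family of connected curves of genus $g$. Let $H\subset V$ be a closed curve, étale of degree $n\ge1$ over $\mathbb C^*$. If $2-2g-n<0$, then $V\setminus H\cong(F\times\mathbb C^*)/\boldsymbol\mu_m$ for some $m$, where $F$ is a fibre of $V\setminus H$.*

*Proof.* The pull-back of the family by $\exp:\mathbb C\to\mathbb C^*$ gives a holomorphic map $\mathbb C\to\mathcal T_{g,n}$, which is constant by Liouville's theorem. So all fibres of $V\setminus H$ are isomorphic to $F$.

The group $\operatorname{Aut}F$ is finite, and the isomorphisms from $F$ to the fibres form a finite étale cover of $\mathbb C^*$. A connected component of this cover has the form $\tau\mapsto\tau^m$, and over it the family becomes $F\times\mathbb C^*$. An element $\zeta$ of the covering group acts by $(y,\tau)\mapsto(\sigma_{\zeta,\tau}(y),\zeta\tau)$ with $\sigma_{\zeta,\tau}\in\operatorname{Aut}F$. By finiteness again, $\sigma_{\zeta,\tau}$ does not depend on $\tau$. ∎

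**2.5. Proposition.** *Let $(X,B,\omega^{1/d})$ be admissible and $U=X\setminus B$. If $U\cong(F\times\mathbb C^*)/\boldsymbol\mu_m$ and $\pi_1(U)$ is not abelian, then $PV\int_X\omega^{1/d}=0$.*

*Proof.* Since $X$ is rational, the curve $F/\boldsymbol\mu_m$ is open in $\mathbb P^1$. The projection $U\to F/\boldsymbol\mu_m$ has general fibre $\mathbb C^*$. We claim that it extends to a morphism $X\to\mathbb P^1$. This morphism is then a ruling whose general fibre has intersection number $2$ with $B$, and Proposition 2.3 applies.

Suppose that $P\in B$ is a point of indeterminacy. Then the closure of a general fibre passes through $P$. The quotient map gives a rational map $q:F\times\mathbb P^1\dashrightarrow X$, defined outside a finite set. So $q$ is a morphism on $F'\times\mathbb P^1$ for some dense $\boldsymbol\mu_m$-invariant Zariski open $F'\subset F$. For general $y$ we have $q(y,0)=P$ or $q(y,\infty)=P$. Hence $q$ contracts $F'\times\{0\}$ or $F'\times\{\infty\}$ to $P$, say the former.

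Represent generators of $\pi_1(U)$ by finitely many loops in the Zariski open subset $(F'\times\mathbb C^*)/\boldsymbol\mu_m$. Their inverse image in $F'\times\mathbb C^*$ is compact. Let $\Delta$ be a polydisc around $P$ in which $B$ consists of one or two coordinate axes. As $\varepsilon$ decreases from $1$ to a small positive number, the maps $(y,\tau)\mapsto(y,\varepsilon\tau)$ move all these loops simultaneously, within $U$, into $\Delta\setminus B$.

So $\pi_1(\Delta\setminus B)\to\pi_1(U)$ is surjective. But $\pi_1(\Delta\setminus B)$ is $\mathbb Z$ or $\mathbb Z^2$, a contradiction. ∎

## 3. Rational surfaces

**3.1. Theorem.** *If $(X,B,\omega^{1/d})$ is admissible, then $PV\int_X\omega^{1/d}=0$.*

*Proof.* Put $U=X\setminus B$. We construct a fibration from a unit on $U$, and then distinguish three cases according to its general fibre.

**Step 1.** *Construction of the fibration.*

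Let $r$ be the number of components of $B$. Since $X$ is rational, $\operatorname{Pic}X\cong\mathbb Z^\rho$ and $\chi(X)=\rho+2$. Since $B$ is connected, $\chi(B)\le r+1$. So $\chi(U)\le0$ gives $r>\rho$. The components of $B$ are thus linearly dependent in $\operatorname{Pic}X$, which means that there is a non-constant unit $f_0$ on $U$.

The curve in the Stein factorization of $f_0:X\dashrightarrow\mathbb P^1$ is rational. Choose a coordinate $f$ on it whose zero lies over $f_0=0$ and whose pole lies over $f_0=\infty$. Then $f$ is again a unit on $U$. Let $Y\to X$ be obtained by successively blowing up the points of indeterminacy of $f$, and let $D$ be the inverse image of $B$. Now $f:Y\to\mathbb P^1$ is a fibration and $Y\setminus D=U$. The curve $D$ is connected, has normal crossings, and contains the fibres over $0$ and $\infty$. Its horizontal part $H$ therefore has degree $n\ge1$. We use $g$ and $e=2-2g-n$ as in Lemma 2.2.

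Each centre of blowing-up is a double point of the total transform of $B$, at which $f$ is a local unit times $z_1^a/z_2^b$ with $a,b>0$. Hence each exceptional curve $E\subset Y$ meets the rest of $D$ in exactly two points. If $a\ne b$, then $\operatorname{ord}_Ef\ne0$. If $a=b$, then $f|_E$ is non-constant, and these two points must be its zero and its pole. We record this:

(†) *An exceptional curve $E$ of $Y\to X$ either has $\operatorname{ord}_Ef\ne0$, or is horizontal and meets the rest of $D$ only over $0$ and $\infty$.*

**Step 2.** *The case $e<0$.*

Contract $(-1)$-curves of $D$ in fibres over $\mathbb C^*$ until none is left. This does not change $U$, and the image of $D$ is still connected. By Lemma 2.2, which does not require normal crossings, all fibres over $\mathbb C^*$ are now non-singular and transversal to $H$, and they contain no component of $D$.

Lemma 2.4 gives $U\cong(F\times\mathbb C^*)/\boldsymbol\mu_m$ with $\chi(F)=e<0$. As $F\times\mathbb C^*\to U$ is a covering, $\pi_1(U)$ contains the non-abelian free group $\pi_1(F)$. We conclude by Proposition 2.5, applied on $X$.

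From now on $e\ge0$. Then $g=0$ and $n\in\{1,2\}$.

**Step 3.** *The case where $e\ge0$ and no component of $H$ is a logarithmic pole.*

Every logarithmic pole $E$ of $\omega^{1/d}$ on $Y$ is exceptional and vertical, so $\operatorname{ord}_Ef\ne0$ by (†). Hence $(Y,D,f^s\omega^{1/d})$ is admissible for $s\gg0$. By Lemma 1.2 and Proposition 2.3,
$$PV\int_Xf^s\omega^{1/d}=PV\int_Yf^s\omega^{1/d}=0.$$
Since $|\operatorname{div}f|\subset B$, we conclude by Lemma 1.3.

**Step 4.** *The case where $e\ge0$ and some component of $H$ is a logarithmic pole.*

Formula $(***)$ on $Y$ shows that $n=2$ and that all components of $H$ are logarithmic poles. So they are exceptional, and by (†) they meet other components of $D$ only over $0$ and $\infty$. As $D$ is connected, it has no vertical component over $\mathbb C^*$. By Lemma 2.2(1) the fibres over $\mathbb C^*$ are irreducible and reduced, and $H$ meets each of them in two points. Thus $U$ is the complement of an étale double section in a $\mathbb P^1$-bundle over $\mathbb C^*$.

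(a) Suppose that $H$ consists of two sections. Since $\operatorname{Pic}\mathbb C^*=0$, we have $U\cong\mathbb C^*\times\mathbb C^*$ with coordinates $(x,f)$, where $x$ has orders $1$ and $-1$ along the sections. For $s\gg0$ the triple $(X,B,x^s\omega^{1/d})$ is admissible, and the components of $H$ have coefficients $s$ and $-s$ for this form. Its integral vanishes by Step 3, and we conclude by Lemma 1.3.

(b) Suppose that $H$ is irreducible. It splits after the base change $f=\tau^2$. So $U$ is the quotient of $\mathbb C^*\times\mathbb C^*$ by an involution $\iota$ that exchanges the ends $x=0$ and $x=\infty$. Necessarily
$$\iota(x,\tau)=(c\,\tau^jx^{-1},-\tau),\qquad c\in\mathbb C^*,\ j\in\mathbb Z,$$
and $j$ is even because $\iota^2=1$. Replacing $x$ by $x\tau^{-j/2}$, we may assume that $j=0$. Then $U\cong(F\times\mathbb C^*)/\boldsymbol\mu_2$ with $F=\mathbb C^*$. The covering transformation $\iota$ acts non-trivially on $\pi_1(\mathbb C^*\times\mathbb C^*)=\mathbb Z^2$, so $\pi_1(U)$ is not abelian. We conclude by Proposition 2.5. ∎

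**3.2.** *Remark.* In Proposition 2.3 it is essential that the ruling is a morphism. Consider Veys' example $\omega^{1/2}=(y-x^2)^{-3/2}dx\,dy$ on $\mathbb P^2$, whose divisor is supported on a conic [Ve2, 3.4]. The general member of the pencil $y-x^2=t$ meets this conic only in the base point. Yet the integral equals $-L^{-3/2}(L+L^{1/2}+1)\ne0$.

In our proof base points are harmless for two different reasons. In Step 3 the pencil is given by a unit, which we may use for twisting. In Steps 2 and 4(b) the fundamental group excludes them.

**3.3.** Applying the Hodge polynomial or the Euler characteristic gives the corresponding specializations of Theorem 3.1. The theorem is also the vanishing result from which Veys deduces the cancelation of candidate poles of motivic zeta functions in [Ve3, 3.7]; that deduction is unchanged.
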